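\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonlinear evolution of Segre [(11)(1,1)] dark energy\\ toward de Sitter space without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Anisotropic dark energy obeying $(\rho-p_\perp)^2=4\rho\rho_\Lambda$ is known to return to vacuum energy under linear, homogeneous, axisymmetric perturbations of de Sitter space. We treat this substance as a string fluid and prove a nonlinear result that needs no symmetry. On any closed orientable three-manifold, expanding data on the causal branch $\rho\ge\rho_\Lambda$ evolve into a smooth, future complete spacetime which locally approaches de Sitter space, provided they vary slowly enough on the Hubble scale. The density, shear and velocities may be arbitrarily large, the preferred axis may turn from place to place, and radiation and a gas may be present. We find the leading late time correction explicitly. It follows that all indefinitely expanding models with a uniform axis on this branch are nonlinearly stable, as are exact realizations of the flat and closed isotropically averaged models. Flat models which approach vacuum energy from lower densities are instead linearly unstable, with unbounded growth rates.
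\end{abstract}

\section{Introduction}

Dark energy is most often described by a cosmological constant, a scalar field or a perfect fluid (see \cite{Bamba} for a review). Media that support anisotropic stress are another option, for example solids made of strings or walls \cite{BucherSpergel}. Among the simplest anisotropic media are those of Segre type [(11)(1,1)], which have pressure $-\rho$ along one axis and a common pressure $p_\perp$ across it. Beltracchi and Gondolo \cite{BG} showed that the Newman-Janis algorithm singles out the relation
\begin{equation}
(\rho-p_\perp)^2=4\rho\rho_\Lambda, \label{eos}
\end{equation}
which contains vacuum energy as the point $\rho=-p_\perp=\rho_\Lambda$.

Beltracchi \cite{B} proposed Eq.~(\ref{eos}) as a model of dark energy. For homogeneous, axisymmetric, spatially flat metrics he showed that linear perturbations of de Sitter space decay, and he followed eight of them numerically into the past. He also solved an isotropically averaged FLRW version. A Lagrangian and the addition of ordinary matter were left open. A sequel \cite{B2} treats a different Segre type, again in homogeneous models.

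Much more is known for other matter. Wald's no-hair theorem \cite{Wald} covers homogeneous models under energy conditions. Nonlinear future stability without symmetry has been proved for vacuum and gauge fields \cite{Friedrich}, scalar fields and collisionless matter \cite{Ringstrom}, and perfect fluids (e.g.\ \cite{RS,LVK,Oliynyk,FMO}), including Chaplygin and polytropic gases \cite{LiuWei}. There are large data results for collisionless matter with Gowdy symmetry \cite{AR}, and for vacuum data with small shear but large higher derivatives \cite{Mondal}. For elastic and viscous media, L\"ubbe and Mena \cite{LM} obtain the asymptotics of homogeneous models but not their stability. None of these stability results covers Eq.~(\ref{eos}), and we know of none for any self-gravitating string fluid. Here the anisotropic stress decays only as fast as the spatial curvature, and the transverse sound speed vanishes at the state being approached.

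This leaves the question of whether a universe filled with this substance tends to de Sitter space when it is neither symmetric nor close to de Sitter space initially. In Section \ref{sec:eq} we derive the field equations, solve the uniform axis model exactly, and put the general system in symmetric hyperbolic form. Section \ref{sec:main} states and proves the main result, a no-hair theorem for slowly varying data of any amplitude. In Section \ref{sec:dis} we apply it to systems with disordered axes, and Section \ref{sec:end} discusses its scope. Appendix \ref{app:local} treats local existence, and Appendix \ref{app:inst} proves the instability below $\rho_\Lambda$.

\section{Field Equations and a Basic Example}
\label{sec:eq}

We choose units in which $G_{\mu\nu}=T_{\mu\nu}$ and $\rho_\Lambda=\Lambda=3$, so that the de Sitter Hubble length is 1. The curve (\ref{eos}) is a parabola with one real parameter $n$:
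\begin{equation}
\rho=3(1+n)^2,\qquad p_\perp=3(n^2-1),\qquad c^2\equiv\frac{dp_\perp}{d\rho}=\frac{n}{1+n}. \label{param}
\end{equation}
Vacuum energy is $n=0$. For $-1<n<0$ the null energy condition fails and $c^2<0$, while $n<-1$ gives $c^2>1$. We call the remaining arc $n\ge0$ the causal branch. It is the part of the lower branch of \cite{B} with $\rho\ge\rho_\Lambda$.

Let $u$ (timelike, future directed) and $v$ be an orthonormal basis of the plane with eigenvalue $-\rho$. Then
\begin{equation}
T_{\mu\nu}=-\rho h_{\mu\nu}+p_\perp q_{\mu\nu},\qquad h_{\mu\nu}=-u_\mu u_\nu+v_\mu v_\nu,\qquad q_{\mu\nu}=g_{\mu\nu}-h_{\mu\nu}.
\end{equation}
For $\xi=u,v$ define $\mathcal C_\xi=\xi(n)+n\,q^{\mu\nu}\nabla_\mu\xi_\nu$. Since $\rho+p_\perp=6n(1+n)$, the projections of the divergence of $T$ are
\begin{equation}
\xi\cdot\mathrm{div}\,T=-6(1+n)\,\mathcal C_\xi,\qquad
q\,\mathrm{div}\,T=6n\,q\big[(1+n)(\nabla_uu-\nabla_vv)+\nabla n\big]. \label{divT}
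\end{equation}

Conservation gives four equations for five unknowns, namely $n$ and the plane, so without symmetry one more physical input is needed. We require the planes to be tangent to two-dimensional worldsheets, $q[u,v]=0$. This defines a string fluid \cite{strings,SV,GI}, and it holds in every anisotropic model of \cite{B}. For $n>0$ it follows from an action with two scalars $\varphi^1,\varphi^2$ which label the worldsheets. Inserting Eq.~(\ref{param}) in the string fluid Lagrangian of \cite{SV,GI} gives
\begin{equation}
\mathcal L=-3(1+n)^2,\qquad n^2=\det\big(g^{\mu\nu}\partial_\mu\varphi^A\partial_\nu\varphi^B\big). \label{lag}
\end{equation}
Indeed $\partial n/\partial g^{\mu\nu}=nq_{\mu\nu}/2$, so $T_{\mu\nu}=6n(1+n)q_{\mu\nu}-\rho g_{\mu\nu}$, as required.

The scalars are poor evolution variables \cite{ReulaRubio}, and $n$ leads to a degenerate system at vacuum energy. Adapting Makino's change of variable for gases \cite{Makino}, we set
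\begin{equation}
n=\sinh^2(w/2),\qquad c=\tanh(w/2).
\end{equation}
The equations of motion become
\begin{subequations}\label{M}
\begin{align}
u(w)+c\,q^{\mu\nu}\nabla_\mu u_\nu&=0,\label{M1}\\
q\,(\nabla_uu-\nabla_vv+c\nabla w)&=0,\label{M2}\\
q\,(\nabla_uv-\nabla_vu)&=0.\label{M3}
\end{align}
\end{subequations}
They are regular at $w=0$, and we allow $w$ to vanish. The remaining equation $\mathcal C_v=0$ is a constraint. To see this, expand
\begin{equation}
\nabla_\mu\big[n(u^\mu v^\nu-v^\mu u^\nu)\big]=\mathcal C_u v^\nu-\mathcal C_v u^\nu+n\,(q[u,v])^\nu. \label{flux}
\end{equation}
By Eqs.~(\ref{M}) the right side is $-\mathcal C_vu^\nu$. The left side is divergence free by antisymmetry, so $\nabla_\nu(\mathcal C_vu^\nu)=0$, and $\mathcal C_v$ stays zero if it starts at zero.

\subsection{Example: a uniform axis}
\label{sec:uniform}

The metric considered in \cite{B} is
\begin{equation}
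ds^2=-dt^2+a^2dz^2+b^2\Big[\frac{dr^2}{1-kr^2/2}+r^2d\phi^2\Big],\qquad a=\dot b,\qquad \rho=\frac{2b\ddot b+\dot b^2+k/2}{b^2}. \label{LRS}
\end{equation}
Here $\mathcal C_u=0$ gives $n=N/b^2$, with a constant $N$ of either sign. The expression for $\rho$ says that $d[b(\dot b^2+k/2)]/db=b^2\rho$. Integrating,
\begin{equation}
\dot b^2=F(b)\equiv b^2+6N-\frac k2+\frac{2m}{b}-\frac{3N^2}{b^2}, \label{exact}
\end{equation}
so $t=\int db/\sqrt F$ is an elliptic integral. For $k=2$ this is the time dependent region of the nonrotating solution of \cite{BG}. The constants $N$ and $m$ correspond to the two decaying linear modes of \cite{B}.

The Kretschmann scalar is $(2F+k)^2/b^4+4F'^2/b^2+F''^2$. If $N\ne0$, then $F$ has a largest positive root, and on the branch which extends to $b=\infty$ the scale factor never falls below it. The curvature peaks which the numerical work in \cite{B} could not distinguish from divergences are therefore finite.

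\subsection{Several components}

We now allow finitely many copies of the dark energy, a monatomic gas and radiation, interacting only through gravity:
\begin{equation}
T=\sum_a\lambda_aT_a+T_{\rm gas}+T_{\rm rad},\qquad \lambda_a>0,\qquad\sum_a\lambda_a=1.
\end{equation}
The $\lambda_a$ are constants, and either fluid may be omitted. With $S=\sinh(w/\sqrt6)\ge0$ and constants $\mu>0$ and $0<s_0\le1$, the fluids are
\begin{align}
\text{gas:}\quad&\rho=\mu\big(S^3+\tfrac35S^5\big),\qquad p=\tfrac25\mu S^5,\qquad c=\sqrt{2/3}\,\tanh(w/\sqrt6),\\
\text{radiation:}\quad&\rho=3p=s_0^4\,e^{4w/\sqrt3},\qquad c=1/\sqrt3.
\end{align}
Both satisfy $dp=(\rho+p)c\,dw$ and $c\,d\rho=(\rho+p)\,dw$. Their Euler equations are thus Eqs.~(\ref{M}) with $v=0$ and $q_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, and we can treat all components together.

Write $T_{\mu\nu}=-3g_{\mu\nu}+\tilde T_{\mu\nu}$ and $R_{\mu\nu}=3g_{\mu\nu}+\tilde R_{\mu\nu}$. Apart from its weight $\lambda_a$, a dark energy component contributes
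\begin{equation}
\tilde T=-(6n+3n^2)h+3n^2q,\qquad \tilde R=-3n^2h+(6n+3n^2)q. \label{tilde}
\end{equation}
In any orthonormal frame $-h_{00}\ge1$ and $q_{00}\ge0$. On the causal branch the totals therefore obey
\begin{equation}
\tilde R_{00}\ge0,\qquad \tilde T_{00}\ge6\sum_a\lambda_an_a+\rho_{\rm gas}. \label{energy}
\end{equation}

\subsection{Symmetric hyperbolic form}

Let $\Sigma$ be a closed orientable three-manifold. It is parallelizable, and we fix a global frame $Z_1,Z_2,Z_3$, which defines the norms $H^j$ and $C^j$. We use Gaussian time, $g=-dt^2+\gamma(t)$, and an orthonormal frame $e_0=\partial_t$, $e_I=E_I^iZ_i$ which is parallel along $e_0$. Define
\begin{equation}
K_{IJ}=g(\nabla_{e_I}e_0,e_J)=\delta_{IJ}+\kappa_{IJ},\qquad g(\nabla_{e_I}e_J,e_L)=\epsilon_{JLM}\,\omega_{IM}.
\end{equation}
Let $\theta$ and $\sigma$ be the trace and trace free part of $K$, and let $D$ be the connection of $\gamma$. The standard 3+1 equations in this frame (see e.g.\ \cite{FS}) are
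\begin{subequations}
\begin{align}
\dot E_I^i&=-K_{IJ}E_J^i,\label{Edot}\\
\dot K_{IJ}&=-\theta K_{IJ}+3\delta_{IJ}+\tilde R_{IJ}-\Rs_{IJ},\label{Kdot}\\
\dot\omega_{IM}&=-K_{IJ}\omega_{JM}+\epsilon_{MJL}D_JK_{LI}.\label{omdot}
\end{align}
\end{subequations}
We boost each pair $u,v$ so that $v$ is tangent to the slices. In frame components $u=(u^0,\bu)$ and $v=(0,\bv)$, with $u^0=\sqrt{1+|\bu|^2}$, $|\bv|=1$ and $\bu\cdot\bv=0$. The constraints, including the normal component of Eq.~(\ref{flux}), are
\begin{equation}
\tfrac23(\theta^2-9)=|\sigma|^2+2\tilde T_{00}-\Rs,\qquad D_JK_{JI}-D_I\theta=T_{0I},\qquad \mathrm{div}_\gamma(n_au_a^0v_a)=0. \label{con}
\end{equation}

Put $(\mathrm{curl}\,\omega)_{IM}=\epsilon_{IJL}e_J(\omega_{LM})$, and let $*$ denote a product with constant coefficients. The Einstein tensor of $\gamma$ is $\mathrm{curl}\,\omega+\omega*\omega$. In Eq.~(\ref{Kdot}) we use this and eliminate $\Rs$ by the first constraint. In the last term of Eq.~(\ref{omdot}) we exchange $I$ and $M$, using the second constraint for the antisymmetric part. The result is
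\begin{subequations}\label{grav}
\begin{align}
\dot K_{IM}+(\mathrm{curl}\,\omega)_{IM}&=-\theta K_{IM}+\big[\tfrac12(\theta^2-|K|^2)-\tilde T_{00}\big]\delta_{IM}+\tilde R_{IM}+\omega*\omega,\\
\dot\omega_{IM}-(\mathrm{curl}\,K)_{IM}&=-\omega_{IM}+\epsilon_{MIJ}T_{0J}+\kappa*\omega.
\end{align}
\end{subequations}
The principal part is three copies of Maxwell's equations, as in the self-dual formulation \cite{Ashtekar}, so it is symmetric hyperbolic. A similar vacuum system appears in \cite{FS}.

For the matter, let $(w',u',v')$ be a tangent vector to the manifold of states $(w,\bu,\bv)$. Multiply the three equations (\ref{M}) by $w'$, $u'$ and $v'$ respectively and add. The derivative terms are given by symmetric bilinear forms $\mathcal A^\alpha$, whose quadratic forms are, for a covector $\xi$,
\begin{equation}
\xi_\alpha\mathcal A^\alpha=\xi(u)\big(w'^2+|qu'|^2+|qv'|^2\big)-2\xi(v)\,q(u',v')+2c\,w'\,\xi(qu'). \label{symbol}
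\end{equation}
The bracket is positive definite. Indeed, $qv'=0$ forces $v'\propto u$, hence $v'=0$ because $v'^0=0$. Then $u'$ is orthogonal to $u$ and $v$, so $u'=qu'$. By the Cauchy-Schwarz inequality, the last two terms are bounded by the bracket times $\sqrt{\xi(v)^2+c^2|q\xi|^2}$. Since $c^2<1$, the form (\ref{symbol}) is positive for every timelike $\xi$ with $\xi(u)>0$.

For radiation we replace $w$ by $\hat w=w+\sqrt3\,t$ and add the variable $s=s_0e^{-t}$. Then $\rho_{\rm rad}=s^4e^{4\hat w/\sqrt3}$, and the system is autonomous. Collect the unknowns other than $E$ as $U=(X,Y)$, where
\begin{align*}
X&=\big(\kappa,\ \omega,\ s,\ \text{and $(w,\bu)$ for the dark energy and the gas}\big),\\
Y&=\big(\text{the axes }\bv_a,\ \text{and $(\hat w,\bu)$ for the radiation}\big).
\end{align*}
Thus $U$ lies in a submanifold $\mathcal S$ of some $\mathbb R^d$. On vectors normal to the matter state manifolds we extend $\mathcal A^0$ by the identity and $\mathcal A^I$ by zero. Every solution then satisfies
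\begin{equation}
\dot U+P^iZ_iU=f(U),\qquad P^i=E_I^i\,A^0(U)^{-1}A^I(U). \label{sys}
\end{equation}
The $A^\alpha$ are smooth and symmetric, with one block for gravity, one for $s$ and one for each matter component, and $A^0$ is positive. We are free to multiply the matter blocks by a constant $\beta>0$. We write $|V|_*^2=V^TA^0V$.

\subsection{The terms without gradients}

We need two properties of $f$. First set $\omega$ and all spatial derivatives to zero, and let $y=|\bu|^2$ for any one component. Eq.~(\ref{M1}), and Eq.~(\ref{M2}) contracted with $-qe_0=u^0u-e_0$, give
\begin{equation}
\dot w=-c\big[\dot u^0/u^0+\theta-K(\bv,\bv)\big],\qquad u^0\dot u^0+K(\bu,\bu)+yK(\bv,\bv)+cy\dot w=0. \label{wode}
\end{equation}
Eliminating $\dot w$,
\begin{equation}
\frac12\Big(1-\frac{c^2y}{1+y}\Big)\dot y=-K(\bu,\bu)-yK(\bv,\bv)+c^2y\big[\theta-K(\bv,\bv)\big]. \label{yode}
\end{equation}

Second, $f$ vanishes at $X=0$ and its derivative there is almost dissipative. More precisely, $f$ has a smooth extension off $\mathcal S$ with the following property. For any compact subset of $\mathcal S$ and any $\eta>0$, we can choose $\beta$ and $C$ so that on this subset
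\begin{equation}
|f(U)|\le C|X|,\qquad V^TA^0\,Df(U)\,V\le(\eta+C|X|)\,|V|_*^2\quad\text{for all }V\in\mathbb R^d. \label{diss}
\end{equation}

To prove this, note that the matter part of $f$ is affine in $(\kappa,\omega)$. At $\kappa=\omega=0$ it has $\dot\bv=0$ and $\dot\bu$ parallel to $\bu$. Indeed, this choice gives $\nabla_uv=0$ and $\nabla_vu=u^0v$, which solves Eq.~(\ref{M3}). It also puts the bracket of Eq.~(\ref{M2}) in the span of $e_0$ and $u$, so only the component used in Eq.~(\ref{wode}) remains. Now $c=w/2+O(w^3)$ for dark energy and $c=w/3+O(w^3)$ for the gas, while $\tilde T=O(|X|^2)$. Up to $O(|X|^2)$, Eqs.~(\ref{grav}), (\ref{wode}) and (\ref{yode}) therefore show that $\dot U=f(U)$ reads
\begin{align*}
\text{gravity and $s$:}\quad&\dot\kappa=-3\big(\kappa-\tfrac13(\mathrm{tr}\,\kappa)\mathbf 1\big),\qquad\dot\omega=-\omega,\qquad\dot s=-s,\\
\text{dark energy:}\quad&(\dot w,\dot\bu,\dot\bv)=(-w,-2\bu,0)+\ell(\kappa,\omega),\\
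\text{gas:}\quad&(\dot w,\dot\bu)=(-w,-\bu)+\ell(\kappa,\omega),\\
\text{radiation:}\quad&(\dot{\hat w},\dot\bu)=\ell(\kappa,\omega).
\end{align*}
Each $\ell$ is a linear map depending smoothly on $Y$. Off $\mathcal S$ we keep the explicit linear terms. We extend $\ell$ and the remainder by first symmetrizing $\kappa$, normalizing $\bv$ and projecting $\bu$ orthogonally to it, which keeps the remainder $O(|X|^2)$.

At $X=0$ the diagonal blocks of $Df$ are negative semidefinite. The matching blocks of $A^0$ are multiples of the identity, except for radiation, whose diagonal block in $Df$ is zero. The maps $\ell$ contribute at most $C\beta|V_{\rm matter}||V_{\rm grav}|\le C\sqrt\beta\,|V|_*^2$, with $C$ independent of $\beta$. A small $\beta$ gives Eq.~(\ref{diss}) at $X=0$, and smoothness gives it on the compact set.

\section{Evolution toward de Sitter Space}
\label{sec:main}

We can now state the main result.

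\medskip
\noindent\textbf{Theorem.} \emph{Fix $\Sigma$, the frame $Z_i$ and the constants $\lambda_a,\mu$. For every $M$ there is an $\eps>0$ such that the following holds. Let smooth initial data satisfy the constraints (\ref{con}) and
\begin{equation}
\theta>0,\qquad\|U\|_{H^4}\le M,\qquad\|E\|_{H^4}+\|\omega\|_{C^0}\le\eps. \label{hyp}
\end{equation}
\begin{enumerate}
\item The Einstein equations coupled to Eqs.~(\ref{M}) have a smooth solution on $[0,\infty)\times\Sigma$, and all its causal geodesics are future complete.
\item As $t\to\infty$, with convergence in $C^\infty(\Sigma)$,
\[
e^{-2t}\gamma\to\gamma^\infty,\qquad e^{2t}n_a\to n_a^\infty,\qquad\bv_a\to\bv_a^\infty,\qquad\bu_a\to0,
\]
where $\gamma^\infty$ is a Riemannian metric. If $n_a>0$ everywhere initially, then $n_a^\infty>0$. The gas and radiation densities are $O(e^{-3t})$ and $O(e^{-4t})$.
\item The frame components of the Riemann tensor differ from their de Sitter values by $O(e^{-2t})$. With $R^\infty_{IJ}$ the Ricci tensor of $\gamma^\infty$ in the frame $\lim e^te_I$,
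\begin{equation}
e^{2t}(K_{IJ}-\delta_{IJ})\to-R^\infty_{IJ}+\tfrac14R^\infty\delta_{IJ}+3\sum_a\lambda_an_a^\infty\big(\delta_{IJ}-2v^\infty_{aI}v^\infty_{aJ}\big). \label{limit}
\end{equation}
\end{enumerate}}

Multiplying all spatial lengths by $L$ divides $E$ and $\omega$ by $L$. The last condition in (\ref{hyp}) thus says that the data vary on a scale much longer than the Hubble length. Since $M$ is arbitrary, they need not be close to any homogeneous solution.

The physical picture is that of the gradient expansion \cite{gradient}, in which each worldline evolves almost as its own homogeneous universe. We apply Wald's argument \cite{Wald} along each worldline and control the errors with energy estimates. As in work on big bang stability \cite{FRS}, the highest derivatives are allowed to grow slowly. We use the embedding $H^{j+2}\subset C^j$ and the standard product, composition, commutator and interpolation inequalities \cite[Ch.~13]{Taylor}.

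\subsection{Pointwise bounds}

By Appendix \ref{app:local} a smooth solution exists for a short time. Let $B$ be a large constant, and let $[0,t_*)$ be the largest interval on which the solution exists and satisfies
\begin{equation}
\|U\|_{C^0}\le B,\qquad\|U\|_{H^4}\le Be^{t/10},\qquad\|E\|_{H^4}+\|\omega\|_{C^0}\le\sqrt\eps\,e^{-7t/10}. \label{boot}
\end{equation}
We will improve each bound by a factor of two. Constants $C$ depend on $M$ but not on $B$, $\eps$ or $t_*$, while constants $C_B$ may also depend on $B$. We choose $\eps$ last, so we may assume $C_B\sqrt\eps\le1$ for the finitely many $C_B$ involved.

Let $\mathcal G=P^iZ_iU$. The product and composition inequalities give $\|\mathcal G\|_{H^3}\le C_B\|E\|_{H^3}\|U\|_{H^4}$. Also $\Rs=E*Z\omega+\omega*\omega$. Hence
\begin{equation}
\|\mathcal G\|_{C^1}+\|\Rs\|_{C^0}\le C_B\sqrt\eps\,e^{-3t/5}\le e^{-3t/5}. \label{small}
\end{equation}

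The first constraint now gives $\theta^2\ge9-\frac32e^{-3t/5}>0$. So $\theta$ stays positive, and $\theta-3\ge-\frac12e^{-3t/5}$. The Raychaudhuri equation and Eq.~(\ref{energy}) give
\begin{equation}
\dot\theta=3-\tfrac13\theta^2-|\sigma|^2-\tilde R_{00}\le-2(\theta-3),
\end{equation}
so $\theta-3\le Ce^{-2t}$. Returning to the constraint, $|\sigma|^2+2\tilde T_{00}\le Ce^{-3t/5}$. By Eq.~(\ref{energy}), $\tilde T_{00}$ controls $w_a^2$ and $w_{\rm gas}^3$, and therefore
\begin{equation}
|\kappa|+|w_a|+|w_{\rm gas}|\le Ce^{-t/5}. \label{wald}
\end{equation}
In particular $c^2\le1-1/C$ for every component.

Next consider the velocities. The true $\dot y$ differs from that in Eq.~(\ref{yode}) by at most $C_B(|\omega|+|\mathcal G|)\le e^{-3t/5}$. The factor in parentheses on the left of that equation lies between $1/C$ and 1. For dark energy and gas the right side is at most $(-1+Ce^{-t/5})y$, so
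\begin{equation}
\dot y\le(-2+Ce^{-t/5})\,y+e^{-3t/5},\qquad\text{and hence}\qquad y\le Ce^{-3t/5}.
\end{equation}
For radiation the right side is $-\sigma(\bu,\bu)$. Thus $\dot y\le Ce^{-t/5}y+e^{-3t/5}$, and $y\le C$. Similarly, Eq.~(\ref{wode}) gives $|\partial_t(\hat w+c\ln u^0)|\le c|\theta-3|+e^{-3t/5}$, so $|\hat w|\le C$. Altogether,
\begin{equation}
|U|\le C,\qquad|X|+|\dot U|\le Ce^{-t/5}, \label{point}
\end{equation}
where the bound on $\dot U$ follows from Eqs.~(\ref{sys}), (\ref{diss}) and (\ref{small}).

Finally, Eqs.~(\ref{Edot}) and (\ref{omdot}) have the form $\dot E=-E-\kappa E$ and $\dot\omega=-\omega+\kappa*\omega+E*Z\kappa$. Since $|\kappa|$ is integrable in time,
\begin{equation}
|E|\le C\eps\,e^{-t},\qquad|\omega|\le C_B\,\eps\,e^{-9t/10}. \label{Eom}
\end{equation}

\subsection{Bounds on derivatives}

By Eq.~(\ref{point}), $U$ stays in a compact set which does not depend on $B$. Fix $\eta=1/200$ and choose $\beta$ so that Eq.~(\ref{diss}) holds on this set.

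A first derivative $V=Z_iU$ obeys $\dot V=Df(U)V-Z_i\mathcal G$, and Eq.~(\ref{point}) gives $|\partial_tA^0|\le Ce^{-t/5}$. At each point of $\Sigma$ we therefore have $\partial_t|V|_*\le(\eta+Ce^{-t/5})|V|_*+Ce^{-3t/5}$, which gives
\begin{equation}
\|U\|_{C^1}\le Ce^{\eta t}. \label{C1}
\end{equation}

For higher derivatives, let $Z^{(l)}$ run over all products of $l$ of the fields $Z_i$, and define
\begin{equation}
W=\eps^{-1}e^{4t/5}E,\qquad\mathcal E_j^2=1+\|W\|_{H^j}^2+\sum_{l=1}^j\sum_{Z^{(l)}}\int_\Sigma|Z^{(l)}U|_*^2.
\end{equation}
Then $\|U\|_{H^j}\le C\mathcal E_j$ and $\mathcal E_4(0)\le C$. We have $\dot W=-W/5-\kappa W$, where both $|\kappa|$ and $|W|$ are at most $Ce^{-t/5}$. The product inequality gives
\begin{equation}
\partial_t\|W\|_{H^j}\le Ce^{-t/5}\mathcal E_j. \label{West}
\end{equation}

For $1\le l\le j$, the derivative $V=Z^{(l)}U$ satisfies
\begin{equation}
\dot V+P^iZ_iV=Df(U)V+r_1+r_2, \label{comm}
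\end{equation}
with $r_1=Z^{(l)}[f(U)]-Df(U)V$ and $r_2=-[Z^{(l)},P^iZ_i]U$.

The term $r_1$ vanishes for $l=1$. Otherwise each of its terms is a bounded coefficient times $p$ factors of $ZU$, with $2\le p\le l$, which carry $l-p$ further derivatives in total. The product inequality and Eq.~(\ref{C1}) give
\begin{equation}
\|r_1\|_{L^2}\le C(1+\|U\|_{C^1})^{j-1}\|U\|_{H^{j-1}}\le Ce^{(j-1)\eta t}\mathcal E_{j-1}.
\end{equation}

For $r_2$, Eqs.~(\ref{boot}) and (\ref{Eom}) give $\|P\|_{C^1}\le C_B\sqrt\eps\,e^{-3t/5}$ and $\|P\|_{H^j}\le C\eps\,e^{-4t/5}\mathcal E_j$. Therefore
\begin{equation}
\|r_2\|_{L^2}\le C\big(\|P\|_{C^1}\|U\|_{H^j}+\|P\|_{H^j}\|U\|_{C^1}\big)\le C_B\sqrt\eps\,e^{-3t/5}\mathcal E_j.
\end{equation}
The commutators of the $Z_i$ with each other are included in the first product.

Now multiply Eq.~(\ref{comm}) by $V^TA^0$ and integrate over $\Sigma$. Since $A^0P^i$ is symmetric, integration by parts bounds the transport term by $C\|A^0P\|_{C^1}\mathcal E_j^2\le C_B\sqrt\eps\,e^{-3t/5}\mathcal E_j^2$. Using Eqs.~(\ref{diss}), (\ref{point}) and (\ref{West}), we obtain
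\begin{equation}
\dot{\mathcal E}_j\le\big(\eta+Ce^{-t/5}+C_B\sqrt\eps\,e^{-3t/5}\big)\mathcal E_j+Ce^{(j-1)\eta t}\mathcal E_{j-1}, \label{Eineq}
\end{equation}
where the last term is absent for $j=1$. Gr\"onwall's inequality and induction on $j$ give
\begin{equation}
\mathcal E_j\le Ce^{j^2\eta t} \label{Ej}
\end{equation}
for $j\le4$. With Eqs.~(\ref{point}) and (\ref{Eom}), we have shown that
\begin{equation}
\|U\|_{C^0}\le C,\qquad\|U\|_{H^4}\le Ce^{2t/25},\qquad\|E\|_{H^4}+\|\omega\|_{C^0}\le C_B\,\eps\,e^{-18t/25}.
\end{equation}
Taking $B\ge2C$ and then $\eps$ small improves all of (\ref{boot}) by a factor of two. The continuation criterion of Appendix \ref{app:local} then forces $t_*=\infty$.

\subsection{Late time behavior}

With the global solution fixed, the derivation of Eq.~(\ref{Eineq}) applies to every $j$ and every $\eta>0$. The constants now depend on $j$, $\eta$ and the solution. No further smallness is needed, because $C_B\sqrt\eps$ multiplies an integrable function of time. Thus Eq.~(\ref{Ej}) holds for all $j$ and $\eta$, and every norm of $U$ grows more slowly than any exponential.

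In the rest of this subsection, limits and $O$ symbols hold in every $C^j$. Interpolating between Eq.~(\ref{point}) and the high Sobolev norms gives $X=O(e^{-t/6})$. Since $\partial_t(e^tE)=-\kappa\,e^tE$, the matrix $e^tE$ converges. Its limit is invertible, because $\partial_t\ln|\det(e^tE)|=3-\theta$ is integrable. Hence $e^{-2t}\gamma\to\gamma^\infty$ and $e^{2t}\,\Rs_{IJ}\to R^\infty_{IJ}$.

Since $f$ vanishes at $X=0$, Eq.~(\ref{sys}) gives $\dot U=O(e^{-t/7})$, so $Y$ converges. Then $U=O(1)$, and the same equation gives $\dot U=O(e^{-t/6})$.

For dark energy and gas it follows that $q^{\mu\nu}\nabla_\mu u_\nu=3-|\bv|^2+O(e^{-t/6})$ and $u^Ie_I(w)=O(e^{-4t/3})$. Eq.~(\ref{M1}) becomes
\begin{equation}
\partial_t(e^tw)=O(e^{-t/6})\,e^tw+O(e^{-t/3}).
\end{equation}
So $e^tw$ converges, which gives the limit of $e^{2t}n_a$ and the decay of the gas. The radiation density is $s^4e^{4\hat w/\sqrt3}=O(e^{-4t})$. Along a flow line of $u_a$ on which $n_a>0$, the equation $\mathcal C_u=0$ reads $d\ln n_a/dt=-2+O(e^{-t/6})$. This bounds $e^{2t}n_a$ below when $n_a>0$ initially, and completes statement 2.

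By Eq.~(\ref{tilde}),
\begin{equation}
e^{2t}\tilde T_{00}\to6\sum_a\lambda_an_a^\infty,\qquad e^{2t}\tilde R_{IJ}\to6\sum_a\lambda_an_a^\infty(\delta_{IJ}-v^\infty_{aI}v^\infty_{aJ}).
\end{equation}
The trace free part (TF) of Eq.~(\ref{Kdot}) is
\begin{equation}
\partial_t(e^{2t}\sigma_{IJ})=-\big(1+O(e^{-t/6})\big)e^{2t}\sigma_{IJ}+e^{2t}\big(\tilde R_{IJ}-\Rs_{IJ}\big)^{\rm TF},
\end{equation}
so $e^{2t}\sigma_{IJ}$ converges to the limit of the last term. The first constraint then gives $e^{2t}(\theta-3)\to3\sum_a\lambda_an_a^\infty-R^\infty/4$. Adding the two parts yields Eq.~(\ref{limit}). Eq.~(\ref{Kdot}) now gives $\dot K=O(e^{-2t})$. The Gauss, Codazzi and Ricci equations express the Riemann tensor through $K$, $\dot K$, $DK$ and $\Rs_{IJ}$, which proves statement 3.

Finally, the slices are compact, so a future inextendible causal geodesic reaches all values of $t$. If $\tau$ is its affine parameter and $\boldsymbol\xi$ is the spatial part of its tangent, then $d^2t/d\tau^2=-K(\boldsymbol\xi,\boldsymbol\xi)$. This is nonpositive once $K$ is positive definite. So $dt/d\tau$ is bounded and $\tau\to\infty$. This proves statement 1 and finishes the proof.

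\subsection{Stability of the uniform axis models}
\label{sec:stab}

Call a solution future stable if all smooth data satisfying the constraints, with $(U,E)$ close enough to its own in $H^4$, lead to solutions with properties 1--3. The limits in statement 2 may change under the perturbation.

Any smooth solution on $[0,\infty)\times\Sigma$ for which $U$ is bounded in $H^4$ and $E,\omega\to0$ in $H^4$ is future stable, provided $\theta>0$ at late times. To see this, take $M$ larger than the bound on $U$. At a late time $t_1$ the solution satisfies (\ref{hyp}) with strict inequalities. By continuous dependence on $[0,t_1]$ (Appendix \ref{app:local}) so do nearby solutions, and the theorem applies to them from $t_1$ on. In particular, every solution given by the theorem is future stable.

Now take any solution (\ref{exact}) with $N\ge0$ and $b\to\infty$, for any $k$ and $m$, starting from a time at which $\dot b>0$. Let $\Sigma$ be a circle times a closed orientable surface of scalar curvature $k$. Eq.~(\ref{exact}) gives
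\begin{equation}
\frac{\dot b}{b}=1+\frac{3N-k/4}{b^2}+O(b^{-3}),\qquad\frac{\dot a}{a}=1-\frac{3N-k/4}{b^2}+O(b^{-3}),
\end{equation}
in agreement with Eq.~(\ref{limit}). Thus $e^{-t}a$ and $e^{-t}b$ have positive limits. In a parallel frame $\bv$ does not depend on time, and $e^tE$ converges smoothly to an invertible matrix. Hence $U$ is bounded and $E,\omega=O(e^{-t})$. All of these models are therefore future stable against perturbations with no symmetry.

\section{Disordered Systems}
\label{sec:dis}

Two kinds of disorder in the preferred axis were suggested in \cite{B}: domains much larger than the region of interest, and domains small enough to be averaged. The theorem applies to exact solutions modeling each.

\subsection{Large domains}

We construct data satisfying (\ref{hyp}) for one dark energy component and no other matter, using the conformal method \cite{CB}. Choose any metric $\bar\gamma$ with an orthonormal frame $\bar e_I$, any transverse traceless tensor $\bar\sigma$, and any constant $H_0>1$. Also choose a nowhere vanishing divergence free field, written as $\bar n\bar v$ with $\bar v$ a unit vector. On a flat torus, $(\cos z,\sin z,0)$ plus any small curl is an example whose direction makes full turns. In the frame $e_I=L^{-1}\phi^{-2}\bar e_I$ of $\gamma=L^2\phi^4\bar\gamma$, set
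\begin{equation}
K_{IJ}=H_0\delta_{IJ}+\phi^{-6}\bar\sigma_{IJ},\qquad n=\phi^{-4}\bar n,\qquad v_I=\bar v_I,\qquad\bu=0.
\end{equation}
The last two constraints hold for any $\phi>0$. The first becomes
\begin{equation}
L^{-2}(-8\bar\Delta\phi+\bar R\phi)+\phi^5\Phi=0,\qquad\Phi=6H_0^2-\phi^{-12}|\bar\sigma|^2-6(1+\phi^{-4}\bar n)^2. \label{lich}
\end{equation}

At each point $\partial_\phi\Phi>0$, and $\Phi$ runs from $-\infty$ to $6(H_0^2-1)>0$. It therefore has a unique root $\phi_0$, which is smooth on $\Sigma$. The operator $\mathcal P=-8L^{-2}\bar\Delta+\phi_0^5\,\partial_\phi\Phi(\phi_0)$ has a positive potential. Pairing $\mathcal P\zeta$ with $(1-\bar\Delta)^j\zeta$ gives $\|\zeta\|_{H^j}\le C(\|\mathcal P\zeta\|_{H^j}+\|\zeta\|_{H^{j-1}})$, without the last term for $j=0$. So $\mathcal P^{-1}$ is bounded on $H^5$ uniformly in $L$.

With $\phi=\phi_0+\zeta$, Eq.~(\ref{lich}) reads $\mathcal P\zeta=O(L^{-2})+O(\zeta^2)$, with no derivatives of $\zeta$ on the right. For large $L$ the contraction principle gives a solution with $\|\zeta\|_{H^5}=O(L^{-2})$, and it is smooth by elliptic regularity. These data have $U$ bounded and $E,\omega=O(1/L)$ in $H^4$, so the theorem applies once $L$ is large. Their density and shear can be made as large as desired through $H_0$ and $\bar\sigma$. By statement 2 the pattern of axes freezes, while its stress decays as $e^{-2t}$.

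\subsection{Isotropic superposition}

The averaged pressure used in \cite{B} is $p_{iso}=(-\rho+2p_\perp)/3=n^2-2n-3$. A perfect fluid with this pressure would have squared sound speed
\begin{equation}
\frac{dp_{iso}}{d\rho}=\frac{n-1}{3(n+1)},
\end{equation}
which is negative near vacuum energy. It is known that rigidity can remove such an instability at the linear level \cite{BucherSpergel}. Here we can show that it does so nonlinearly.

Take three components with $\lambda_a=1/3$, at rest in an FLRW metric with scale factor $a$ and curvature $k=0$ or $1$. Let their axes be the coordinate directions of a flat torus, or three orthonormal left invariant fields on the round three-sphere. In both cases the axes are geodesic and divergence free in the slices. Eqs.~(\ref{M}) and the flux constraint are then solved by giving each component $n=N/a^2$, with $N\ge0$. The total stress is exactly isotropic with pressure $p_{iso}$, and
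\begin{equation}
\dot a^2+k=(a+N/a)^2. \label{FLRW}
\end{equation}
This includes the flat and closed solutions of \cite{B} which pass from radiation to vacuum energy along the lower branch. When $a\to\infty$ we have $\dot a/a\to1$ and $E,\omega\propto1/a$. By Section \ref{sec:stab}, these solutions are future stable in the three-component theory.

For $k=1$ and $0<N<1/4$, Eq.~(\ref{FLRW}) also has solutions which expand and then recollapse. The smallness condition in (\ref{hyp}) therefore cannot simply be dropped.

\section{Discussion and Conclusion}
\label{sec:end}

We have shown that de Sitter space is a nonlinear attractor for string fluid dark energy obeying Eq.~(\ref{eos}) on its causal branch. Compared with the linear homogeneous analysis of \cite{B}, the result needs no symmetry and no small amplitude, allows any closed orientable spatial topology, and includes radiation and a gas. The excess density $\rho-\rho_\Lambda$ decays exactly as $e^{-2t}$ when it is initially positive everywhere. Eq.~(\ref{limit}) shows that the frozen axes then enter the expansion at the same order as the spatial curvature.

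The homogeneous solutions (\ref{exact}) approach vacuum energy for either sign of $N$, but inhomogeneous perturbations distinguish the two signs. Models with $N\ge0$ are nonlinearly stable. Flat models with $N<0$, which include the cases in \cite{B} with a uniform axis that violate the null energy condition, are linearly unstable at arbitrarily short wavelengths by Appendix \ref{app:inst}. In this sense $\rho_\Lambda$ is the exact threshold.

These conclusions concern the string fluid completion of Eq.~(\ref{eos}), with Lagrangian (\ref{lag}). The principal planes of the rotating solutions of \cite{BG} do not form worldsheets, so a theory containing those solutions would need a different completion and its own stability analysis. It would also be useful to treat pressureless dust, and data with structure inside the Hubble radius, where gravitational collapse has to be allowed for.

\appendix

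\section{Local Existence and Continuation}
\label{app:local}

We use three standard facts about quasilinear symmetric hyperbolic systems with smooth coefficients in three space dimensions \cite{Kato}, \cite[Ch.~16]{Taylor}. Smooth data have a unique smooth local solution. All Sobolev norms of the solution stay bounded on any finite interval on which it is bounded in $C^1$ and stays in a compact set of states. On a closed interval where a smooth solution exists, solutions depend continuously on the data in $H^4$.

For local existence, work in harmonic coordinates. Choose an orthonormal frame which depends algebraically on the metric and has $e_0$ normal to the slices, and use local charts for the matter states. By Eq.~(\ref{symbol}), Eqs.~(\ref{M}) are symmetric hyperbolic, and they contain at most first derivatives of the metric. The reduced Einstein equations are wave equations whose sources contain no derivatives of the matter. Together they form a symmetric hyperbolic system for $g$, $\partial g$ and the matter variables, which has a local solution.

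Eq.~(\ref{M1}) preserves the condition $w\ge0$ for the gas, since $c=0$ at $w=0$. Eq.~(\ref{flux}) propagates $\mathcal C_v=0$ in any metric, so $T$ is conserved by Eq.~(\ref{divT}). The Bianchi identity then propagates the harmonic gauge in the usual way \cite{CB}. Because the form (\ref{symbol}) is definite for every timelike covector, no signal is faster than light, and the local solutions patch together as they do for perfect fluids.

Passing to Gaussian time requires a boost of each pair $u,v$, so we check that the equations are boost invariant. This is immediate for Eqs.~(\ref{M2}) and (\ref{M3}), which involve only the mean curvature and integrability of the planes. Also $\mathcal C_v=\frac12\sinh w\,[v(w)+c\,q^{\mu\nu}\nabla_\mu v_\nu]$. The bracket vanishes where $w\ne0$ and in the interior of the set $w=0$, and hence everywhere by continuity. So Eq.~(\ref{M1}) holds with $u$ replaced by any vector field in the plane.

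Now suppose $(U,E)$ is bounded in $H^4$ on a finite interval $[0,t_*)$. Eqs.~(\ref{sys}) and (\ref{Edot}) form a symmetric hyperbolic system, so all derivatives are bounded and $(U,E)$ has a smooth limit at $t_*$. The limit of $E$ is invertible because $\partial_t\ln|\det E|=-\theta$, and the constraints hold by continuity. Local existence from these data extends the solution. The extension is smooth across $t_*$, since the equations determine all time derivatives there. This is the continuation criterion used in Section \ref{sec:main}. Combined with the third fact above, it also gives continuous dependence for solutions of the full Einstein equations.

\section{Instability below the Vacuum Density}
\label{app:inst}

Consider a solution (\ref{exact}) with $k=0$, on an interval $[t_1,t_2]$ where $\dot b>0$ and $-1<n<0$. Every solution with $N<0$ and $b\to\infty$ eventually satisfies these conditions. We use $n$ as the variable, so that Eq.~(\ref{M1}) is replaced by $\mathcal C_u=0$, and $c\nabla w$ by $\nabla n/(1+n)$.

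Linearize the full Einstein and matter equations in Gaussian time, with perturbations proportional to $e^{i\ell x}$, where $x$ is a Cartesian coordinate across the axis. This gives linear ordinary differential equations. Their constraints propagate by Eq.~(\ref{flux}) and the Bianchi identity. The only matter terms proportional to the wave number $\ell$ are
\begin{equation}
\delta\dot n=-\frac{i\ell n}{b}\,\delta u_x+\dots,\qquad\delta\dot u_x=-\frac{i\ell}{b(1+n)}\,\delta n+\dots
\end{equation}
They are diagonal in $V_\pm=\delta n\pm i(1+n)|c|\,\delta u_x$, with eigenvalues $\pm\ell|c|/b$. The terms proportional to $\ell$ in Eqs.~(\ref{grav}) are anti-Hermitian. Let $V'$ collect $V_-$ and all the other perturbations of $(U,E)$. With $C$ independent of $\ell$,
\begin{equation}
\partial_t|V_+|^2\ge\frac{2\ell|c|}{b}|V_+|^2-C\big(|V_+|^2+|V'|^2\big),\qquad\partial_t|V'|^2\le C\big(|V_+|^2+|V'|^2\big). \label{cone}
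\end{equation}

At $t_1$ take $V_+=1$ and $V_-=0$, with the other matter perturbations zero. The flux constraint holds because nothing depends on $z$. Take $\delta E=-2\psi E$ and $\delta\sigma=-6\psi\sigma$, which keeps $\sigma$ divergence free. The remaining constraints are
\begin{equation}
\frac{2i\ell}{3b}\,\delta\theta=(\rho+p_\perp)\,\delta u_x,\qquad\Big(\frac{8\ell^2}{b^2}+12|\sigma|^2\Big)\psi=12(1+n)\,\delta n-\frac43\theta\,\delta\theta.
\end{equation}
They give $\delta\theta=O(\ell^{-1})$ and $\psi=O(\ell^{-2})$, so $V'(t_1)=O(\ell^{-1})$.

For large $\ell$, the quantity $Q=|V_+|^2-4|V'|^2$ therefore starts above $1/2$. While $Q>0$, Eq.~(\ref{cone}) gives $\dot Q\ge(2\ell|c|/b-C)Q$, so $Q$ stays positive. In particular $|V_-|\le|V_+|/2$, and
\begin{equation}
|\delta n(t_2)|\ge\tfrac14|V_+(t_2)|\ge C^{-1}\exp\Big(\ell\int_{t_1}^{t_2}\frac{|c|}{b}\,dt\Big).
\end{equation}
This growth is not a gauge effect. The vector $q\nabla n$ vanishes in the background, so its perturbation $i\ell\,\delta n/b+\dot n\,\delta u_x$ is gauge invariant, and for large $\ell$ it obeys the same lower bound. The amplification exceeds every power of $\ell$, so no Sobolev norm of the initial perturbation controls the linearized solution at $t_2$.

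\end{document}
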